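\documentclass[reqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\CE}{\mathcal E}
\newcommand{\CO}{\mathcal O}
\newcommand{\CT}{\mathcal T}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\ev}[2]{\langle#1,#2\rangle}

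\begin{document}
\parindent0mm

\title{The diagonal property in dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give obstructions to cutting out the diagonal of a smooth $n$-fold by a section of a vector bundle of rank $n$. They prove the conjecture of Pragacz, Srinivas and Pati that this is impossible for some affine threefold, and they answer the question of these authors on cubic threefolds. Moreover, up to dimension four, Grassmannians turn out to be the only Fano manifolds of Picard number one whose diagonal is such a zero scheme. We also give toric counterexamples in every dimension at least three.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth variety of dimension $n$. It has the {\em diagonal property} (D) if the diagonal $\Delta\subseteq X\times X$ is the zero scheme of a section of a vector bundle $\CE$ of rank $n$. In this case the Koszul complex resolves $\CO_\Delta$, and
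\begin{equation}\label{eq:D}
c_n(\CE)=[\Delta],\qquad\CE|_\Delta\cong\CT_X.
\end{equation}
Grassmannians have (D), and so do flag varieties of type A~\cite{FP,KP}. The systematic study of (D) goes back to Pragacz, Srinivas and Pati~\cite{PSP}. They proved it for affine surfaces and for many projective ones, and disproved it for quadrics of odd dimension $n\geq3$. Debarre~\cite{Deb} later treated abelian varieties.

\medskip

Three problems are left open in the introduction of~\cite{PSP}. Its authors conjecture that (D) fails for some smooth affine complex threefold. They ask if the holomorphic analogue fails for some Stein manifold. Finally, they ask if cubic threefolds have (D). We settle all three by restricting $\CE$ to products of spheres.

\medskip

{\bf Theorem A (see~\ref{thm:Affine}).}
{\em Let $n\geq3$, and put $k=3$ if $n$ is odd and $k=4$ if $n$ is even. Then the smooth affine hypersurface
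\[
\{x_0^k+x_1^2+\ldots+x_n^2=1\}\subseteq\A^{n+1}_\C
\]
does not have {\rm(D)}, neither algebraically nor holomorphically.}

\medskip

{\bf Theorem B (see~\ref{coro:Threefolds} and~\ref{thm:CI}).}
{\em The following complex projective manifolds do not have {\rm(D)}:

\smallskip

{\rm(i)} simply connected threefolds with $b_3\neq0$, for instance cubic threefolds;

\smallskip

{\rm(ii)} complete intersections in $\PP^N$ of dimension $n\geq3$ and degree at least $3$.}

\medskip

In both theorems we show more: a multiple $m[\Delta]$ is the $n$-th Chern class of a topological vector bundle if and only if $(n-1)!$ divides $m$.

\medskip

Next assume that $X$ is projective and that $\Pic X=\Z$ is generated by an effective ample divisor. By~\cite[Theorems~1 and~2]{PSP}, (D) forces $X$ to be Fano of index at least two, and thus $X=\PP^2$ for surfaces. Two further congruences complete the classification in the next two dimensions.

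\medskip

{\bf Theorem C (see~\ref{thm:PicOne}).}
{\em Let $X$ be a complex projective manifold of dimension $n\leq4$ whose Picard group is infinite cyclic and generated by an effective ample divisor. Then $X$ has {\rm(D)} if and only if $X$ is $\PP^n$ or $\Gr(2,4)$.}

\medskip

The hypothesis holds for all Fano manifolds of Picard number one in these dimensions, see~\cite{IP} and~\cite[Section~5]{Kaw}. We do not know whether Grassmannians remain the only examples for $n\geq5$.

\medskip

Lastly, we look at toric varieties. Smooth projective toric surfaces have (D) by~\cite[Theorem~1]{PSP}. In any dimension, Hanlon, Hicks and Lazarev~\cite{HHL} resolve the diagonal of a smooth toric variety by a complex of vector bundles of length $n$. In general, no such resolution is a Koszul complex.

\medskip

{\bf Theorem D (see~\ref{thm:Toric}).}
{\em For every $n\geq3$ and in every characteristic, there is a smooth projective toric variety of dimension $n$ without {\rm(D)}.}

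\medskip

{\bf Remark.} Topological obstructions to (D) first appear in~\cite[Section~6]{PSP}, where they are applied to spheres, to odd-dimensional quadrics and to almost complex $6$-manifolds with $H^2=\Z$. The divisibility behind Theorems~A and~B is due to Bott~\cite{Bott}. The binary code behind Theorem~D is the one familiar from the nodes of a Kummer surface~\cite{Nik}.

\bigskip

{\em Conventions.} In Sections~\ref{sec:Spheres} and~\ref{sec:PicOne} we work over $\C$, and (co)homology has integer coefficients unless stated otherwise. Manifolds are connected. We write $c_i$ for Chern classes, $b_i$ for Betti numbers and $e$ for the topological Euler number. A complete intersection is always smooth.

\section{Spherical classes}
\label{sec:Spheres}
Let $X$ be a complex manifold of dimension $n\geq2$, not necessarily compact. The diagonal is a closed submanifold of $X\times X$, so it has a class $[\Delta]\in H^{2n}(X\times X)$. For $z$, $z'\in H_n(X)$ we put
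\[
z\cdot z':=\ev{[\Delta]}{z\times z'}.
\]
This is the usual intersection number if $n$ is even, and agrees with it up to sign if $n$ is odd. A holomorphic section with zero scheme $\Delta$ is transversal to the zero section. Hence~\eqref{eq:D} also holds in the holomorphic setting.

\subsection{A congruence}
We call a class in $H_n(X)$ {\em spherical} if it lies in the subgroup generated by the classes $f_*[S^n]$ of continuous maps $f\colon S^n\to X$.

\medskip

Let $\CE$ be a topological complex vector bundle of any rank on $X\times X$, and fix $x\in X$. For even $n$ we define homomorphisms $u$, $v\colon H_n(X)\to\Z$ by
\[
u(z):=\ev{c_{n/2}(\CE|_{X\times\{x\}})}{z},\qquad v(z):=\ev{c_{n/2}(\CE|_{\{x\}\times X})}{z}.
\]
They do not depend on $x$. For odd $n$ we set $u=v=0$.

\begin{proposition}\label{prop:Cong}
For all spherical classes $z$, $z'\in H_n(X)$ we have
\[
\ev{c_n(\CE)}{z\times z'}\equiv u(z)\,v(z')\mod(n-1)!.
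\]
\end{proposition}

\begin{proof}
Both sides are bilinear, so we may assume $z=f_*[S^n]$ and $z'=g_*[S^n]$. Let $F$ be the pullback of $\CE$ under $f\times g$, and let $r$ be its rank. Restrict $F$ to the two spheres of $S^n\vee S^n\subseteq S^n\times S^n$, and pull back along the two projections to obtain bundles $F_1$ and $F_2$ on $S^n\times S^n$. The class
\[
\xi:=[F]-[F_1]-[F_2]+r\in\widetilde K(S^n\times S^n)
\]
vanishes on $S^n\vee S^n$. Therefore it is pulled back from the quotient $S^n\wedge S^n=S^{2n}$, and $c(\xi)=1+c_n(\xi)$. By Bott's theorem~\cite{Bott}, the $n$-th Chern number of any class in $\widetilde K(S^{2n})$ is divisible by $(n-1)!$.

\smallskip

Now $c(F)=c(F_1)\,c(F_2)\,c(\xi)$. For odd $n$ we have $c(F_i)=1$, so $c_n(F)=c_n(\xi)$. For even $n$ we have $c(F_i)=1+c_{n/2}(F_i)$, so $c_n(F)=c_{n/2}(F_1)\,c_{n/2}(F_2)+c_n(\xi)$. Evaluating on $S^n\times S^n$ gives the claim.
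\end{proof}

\begin{definition}\label{def:Dual}
Put $s=1$ if $n$ is odd and $s=2$ if $n$ is even. We say that $X$ {\em carries dual spheres} if there are spherical classes $z_1,\ldots,z_s$ and $z_1',\ldots,z_s'$ with $z_i\cdot z_j'=\delta_{ij}$.
\end{definition}

\begin{theorem}\label{thm:Spheres}
Assume that $X$ carries dual spheres. If $c_n(\CE)=m[\Delta]$ for a topological complex vector bundle $\CE$ on $X\times X$, then $(n-1)!$ divides $m$. In particular, $X$ does not have {\rm(D)} if $n\geq3$.
\end{theorem}

\begin{proof}
Put $u_i=u(z_i)$ and $v_j=v(z'_j)$. Proposition~\ref{prop:Cong} yields $m\,\delta_{ij}\equiv u_iv_j$ modulo $(n-1)!$. For odd $n$, the right hand side is zero and we are done.

\smallskip

Let $n$ be even. Suppose that $a:=\operatorname{ord}_p(m)$ is smaller than $b:=\operatorname{ord}_p((n-1)!)$ for some prime $p$. Then $u_1v_1$ and $u_2v_2$ have order exactly $a$ at $p$, while $u_1v_2$ and $u_2v_1$ have order at least $b$. The product $u_1u_2v_1v_2$ thus has order $2a$ and order at least $2b$, which is absurd.
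\end{proof}

\begin{remark}
The bound is optimal for algebraic $X$. Indeed, the class of $\CO_\Delta$ in K-theory has $c_i=0$ for $0<i<n$ and $c_n=(-1)^{n-1}(n-1)!\,[\Delta]$, see~\cite[Example~15.3.1]{Ful}. Since $X\times X$ has the homotopy type of a finite complex, each multiple of this class is the difference of a topological vector bundle and a trivial one.
\end{remark}

\begin{example}
One pair of spheres is not enough for even $n$. The quadric $\Gr(2,4)$ has (D), and the difference $z$ of its two classes of planes is spherical with $z\cdot z=2$. The standard bundle on $\Gr(2,4)\times\Gr(2,4)$ has $u(z)v(z)=-4$, in accordance with Proposition~\ref{prop:Cong}.
\end{example}

\subsection{Affine hypersurfaces}
The hypersurfaces of Theorem~A are the Milnor fibres of the singularities $A_2$ and $A_3$, cf.~\cite[Section~9]{Mil}. We write down the spheres we need.

\begin{theorem}\label{thm:Affine}
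Let $n\geq3$, with $k=3$ for odd $n$ and $k=4$ for even $n$. Then $X=\{x_0^k+x_1^2+\ldots+x_n^2=1\}$ carries dual spheres. Hence its diagonal is not the zero scheme of a holomorphic section of a vector bundle of rank $n$.
\end{theorem}

\begin{proof}
Let $\zeta=\exp(2\pi i/k)$. For $j=1,\ldots,k-1$ let $I_j\subseteq\C$ be the segment from $\zeta^{j-1}$ to $\zeta^j$. On $I_j$, the function $1-x_0^k$ vanishes only at the end points. Choose a continuous square root $r_j$ of it and put
\[
S_j:=\big\{\big(x_0,\,r_j(x_0)\,y\big)\mid x_0\in I_j,\ y\in S^{n-1}\subseteq\R^n\big\}\subseteq X.
\]
This is an $n$-sphere; let $w_j\in H_n(X)$ be its class.

\smallskip

The spheres $S_j$ and $S_{j+1}$ meet only in the point $(\zeta^j,0)$. There, $x_1,\ldots,x_n$ are local coordinates on $X$, and the two spheres are smooth with tangent spaces $\lambda\R^n$ and $\lambda'\R^n$. Here, $\lambda^2$ and $\lambda'^2$ are the derivatives of $1-x_0^k$ along the two segments leaving $\zeta^j$. These segments point in different directions, so $\lambda/\lambda'\notin\R$. Hence the intersection is transversal, and $w_j\cdot w_{j+1}=\pm1$. This settles the case of odd $n$.

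\smallskip

For $k=4$, the spheres $S_1$ and $S_3$ are disjoint. Therefore
\[
\begin{pmatrix}w_1\cdot w_2&w_1\cdot w_3\\w_2\cdot w_2&w_2\cdot w_3\end{pmatrix}=\begin{pmatrix}\pm1&0\\ *&\pm1\end{pmatrix}
\]
is invertible over $\Z$. We take $z_i=w_i$ and suitable combinations $z_1'$, $z_2'$ of $w_2$ and $w_3$. The last claim follows from Theorem~\ref{thm:Spheres}.
\end{proof}

\subsection{Threefolds and complete intersections}
For compact $X$, the intersection form on $H_n(X)$ modulo torsion is unimodular. It remains to find enough spheres.

\begin{corollary}\label{coro:Threefolds}
A simply connected compact complex threefold with $b_3\neq0$ carries dual spheres, so it does not have {\rm(D)}.
\end{corollary}

\begin{proof}
For a simply connected space, the Hurewicz map $\pi_3\to H_3$ is surjective. Thus all classes in $H_3(X)$ are spherical, and unimodularity provides $z$ and $z'$ with $z\cdot z'=1$.
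\end{proof}

Now let $X\subseteq\PP^N$ be a complete intersection of dimension $n$, cut out by forms of degrees $d_1,\ldots,d_r\geq2$. Its homology is torsion-free. We let
\[
P:=\ker\big(H_n(X)\to H_n(\PP^N)\big)
\]
be the primitive lattice.

\begin{lemma}\label{lem:Rank}
If $n\geq3$ and $d_1\cdots d_r\geq3$, then $P$ has rank at least $4$.
\end{lemma}

\begin{proof}
Fix the degrees and put $a_i=d_i-1$. For varying $n$, the Euler numbers $e_n$ satisfy
\[
\sum_{n\geq0}e_nt^n=\frac1{(1-t)^2}\prod_{i=1}^r\frac{1+a_i}{1+a_it},
\]
see~\cite[Section~22.1]{Hir}. By the Lefschetz theorem, the rank of $P$ is $(-1)^n(e_n-n-1)$. We substitute $t=-w$ and use $\frac{1+a}{1-aw}=1+\frac{a(1+w)}{1-aw}$. The rank is then the coefficient of $w^n$ in
\[
\sum_{\varnothing\neq J\subseteq\{1,\ldots,r\}}(1+w)^{|J|-2}\prod_{i\in J}\frac{a_i}{1-a_iw}.
\]
A set with $|J|\geq2$ contributes a non-negative number, which is at least $n+1$ if $|J|=2$. The set $J=\{i\}$ contributes $a_i\big(a_i^{n+1}+(-1)^n\big)/(a_i+1)\geq0$, which is at least $10$ if $a_i\geq2$. By assumption, $r\geq2$ or $a_1\geq2$.
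\end{proof}

\begin{theorem}\label{thm:CI}
A complete intersection of dimension $n\geq3$ and degree at least $3$ carries dual spheres, so it does not have {\rm(D)}.
\end{theorem}

\begin{proof}
Complete intersections of the same type are diffeomorphic. We may thus assume that $X$ is a smooth very ample divisor on a complete intersection $Y$ of dimension $n+1$, possibly $Y=\PP^N$. The kernel of $H_n(X)\to H_n(Y)$ is generated by the vanishing cycles of a Lefschetz pencil, and these are spheres~\cite{Lam}. Since $H_n(Y)\cong H_n(\PP^N)$, this kernel is $P$. Hence all classes in $P$ are spherical.

\smallskip

The lattice $L=H_n(X)$ is unimodular, and $L/P$ is $0$ or $\Z$. So the intersection form induces a surjection $L\cong L^\vee\to P^\vee$, and the cokernel of $P\to P^\vee$ is a quotient of $L/P$. In particular, it is cyclic. It follows that all elementary divisors of $P\to P^\vee$ but at most one are equal to $1$. By Lemma~\ref{lem:Rank} at least two of them are, which gives the classes required in Definition~\ref{def:Dual}.
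\end{proof}

\section{Varieties of Picard number one}
\label{sec:PicOne}
This section is devoted to the proof of the following

\begin{theorem}\label{thm:PicOne}
Let $X$ be a projective manifold of dimension $n\leq4$ with $\Pic X=\Z\cdot\CO(1)$, where $\CO(1)$ is ample and has a nonzero section. Then $X$ has {\rm(D)} if and only if $X\cong\PP^n$ or $X\cong\Gr(2,4)$.
\end{theorem}

Grassmannians have (D), so only the implication needs a proof. Assume that $X$ has (D) and put $h=c_1(\CO(1))$. We use two results from~\cite{PSP}.
\begin{itemize}
\item[(P1)] $X$ is Fano with $c_1(X)=\iota h$ for some $\iota\geq2$~\cite[Theorem~2]{PSP}.

\smallskip

\item[(P2)] There is a line bundle $\mathcal M$ on $X$ with $H^*(X,\mathcal M)=0$ such that $\det\CE=\mathcal M^{-1}\boxtimes(\mathcal M\otimes\omega_X^{-1})$~\cite[Theorem~4]{PSP}.
\end{itemize}
In particular, $X$ is simply connected and $H^2(X)=\Z h$. By the theorem of Kobayashi and Ochiai, $\iota\geq n$ occurs only for $\PP^n$ and for quadrics~\cite{IP}. The quadric threefold does not have (D) by~\cite[Theorem~3]{PSP}, and the quadric fourfold is $\Gr(2,4)$. It remains to exclude
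\[
(n,\iota)=(3,2),\quad(4,2),\quad(4,3).
\]

\subsection{Threefolds}
Let $(n,\iota)=(3,2)$. Corollary~\ref{coro:Threefolds} implies $b_3=0$. By Iskovskikh's classification~\cite{IP}, this leaves only the section $V_5$ of $\Gr(2,5)$ by three hyperplanes. Here the obstruction lives in top degree.

\begin{proposition}\label{prop:V5}
The threefold $X=V_5$ does not have {\rm(D)}.
\end{proposition}

\begin{proof}
The cohomology of $X$ has the basis $1$, $h$, $l$, $p$, where $l$ is the class of a line $\ell\subseteq X$ and $p$ the class of a point. We have $h^2=5l$ and $hl=p$. Moreover, $c_1(X)=2h$, $c_3(X)=4p$, and $c_1c_2=24$ gives $c_2(X)=12l$. It follows that
\begin{equation}\label{eq:Todd}
\td(X)\,e^{-h}=1+\tfrac16\,l.
\end{equation}

\smallskip

{\bf Step 1:} Assume that $\CE$ realises (D), and write $c_i=c_i(\CE)$. A subscript $1$ or $2$ on $h$, $l$ or $p$ indicates the factor of $X\times X$. The only line bundle on $X$ without cohomology is $\CO(-1)$. So (P2) and~\eqref{eq:D} yield
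\[
c_1=h_1+h_2,\qquad c_2=\alpha_1l_1+\beta h_1h_2+\alpha_2l_2,\qquad c_3=p_1+l_1h_2+h_1l_2+p_2
\]
for some integers $\alpha_1$, $\alpha_2$, $\beta$. Restricting $c_2$ to the diagonal, we get
\begin{equation}\label{eq:Sum}
\alpha_1+\alpha_2+5\beta=12.
\end{equation}
We abbreviate $q:=\alpha_1\alpha_2$.

\smallskip

{\bf Step 2:} Let $\ch_{ij}$ be the coefficient of $\ch(\CE)$ in $H^{2i}(X)\otimes H^{2j}(X)$ with respect to our basis. For a bundle of rank three, Newton's identities read
\begin{align*}
2\ch_2&=c_1^2-2c_2,\qquad\qquad 6\ch_3=c_1^3-3c_1c_2+3c_3,\\
24\ch_4&=c_1^4-4c_1^2c_2+2c_2^2+4c_1c_3,\\
720\ch_6&=c_1^6-6c_1^4c_2+9c_1^2c_2^2-2c_2^3+6c_1^3c_3-12c_1c_2c_3+3c_3^2.
\end{align*}
The first three give
\[
\ch_{10}=1,\quad\ch_{11}=1-\beta,\quad\ch_{30}=\frac{8-3\alpha_1}6,\quad\ch_{31}=\frac{7-5\beta-2\alpha_1+\alpha_1\beta}6,
\]
and symmetrically for $\ch_{03}$ and $\ch_{13}$. Using~\eqref{eq:Sum} we find the intersection numbers
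\[
c_1^6=500,\quad c_1^4c_2=240+50\beta,\quad c_1^2c_2^2=4q+120\beta,\quad c_2^3=6q\beta+25\beta^3.
\]
Those involving $c_3=[\Delta]$ are Chern numbers of $X$, namely $c_1^3c_3=40$, $c_1c_2c_3=24$ and $c_3^2=4$. Consequently,
\[
720\ch_{33}=-976+780\beta-50\beta^3+36q-12q\beta.
\]

\smallskip

{\bf Step 3:} We apply Riemann--Roch to $\CE':=\CE\otimes\big(\CO(-1)\boxtimes\CO(-1)\big)$ on three subvarieties. By~\eqref{eq:Todd},
\begin{align*}
\chi(X\times\{x\},\CE')&=\ch_{30}+\tfrac16\ch_{10}=\tfrac12\,(3-\alpha_1),\\
\chi(X\times\ell,\CE')&=\ch_{31}+\tfrac16\ch_{11}=\tfrac16\,(8-6\beta-2\alpha_1+\alpha_1\beta),\\
\chi(X\times X,\CE')&=\ch_{33}+\tfrac16(\ch_{31}+\ch_{13})+\tfrac1{36}\ch_{11}\\
&=\tfrac1{720}\,(-1156+1000\beta-100\beta^2-50\beta^3+36q-12q\beta).
\end{align*}
These numbers are integers. The first line shows that $\alpha_1$ is odd, and so is $\alpha_2$ by symmetry. The second line then shows that $\beta=2\gamma$ is even. Now the third line becomes
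\[
180\,\chi(X\times X,\CE')=-289+500\gamma-100\gamma^2-100\gamma^3+9q-6q\gamma,
\]
whence $q+2\gamma\equiv1$ modulo $4$. On the other hand, $4$ divides $(\alpha_1-1)(\alpha_2-1)$, so~\eqref{eq:Sum} implies
\[
q\equiv\alpha_1+\alpha_2-1\equiv2\gamma-1\mod4.
\]
Thus $q+2\gamma\equiv-1$ modulo $4$, a contradiction.
\end{proof}

\subsection{A congruence modulo three}
On a fourfold, (D) bounds the middle Betti number.

\begin{proposition}\label{prop:ModThree}
Let $X$ be a projective fourfold with $H^1(X)=0$ and $H^2(X)=\Z h$. If $X$ has {\rm(D)}, then $b_4\leq3$. If in addition $h^2$ is divisible by $3$ in $H^4(X)$, then $b_4\leq1$.
\end{proposition}

\begin{proof}
Let $\CE$ realise (D), and write $c_i=c_i(\CE)$. The Steenrod power $\mathcal P^1$ at the prime $3$ is the derivation that cubes each Chern root. Hence
\begin{equation}\label{eq:P1}
\mathcal P^1c_2\equiv c_1^2c_2-2c_2^2-c_1c_3+4c_4\mod3.
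\end{equation}
By the K\"unneth formula, $c_1$ is a combination of $h\times1$ and $1\times h$, and
\[
c_2=\alpha_1\times1+\beta\,h\times h+1\times\alpha_2
\]
with $\alpha_i\in H^4(X)$ and $\beta\in\Z$. Take $z$, $z'\in H_4(X)$ such that $3$ divides both $\ev{h^2}z$ and $\ev{h^2}{z'}$. We evaluate~\eqref{eq:P1} on $z\times z'$, term by term and modulo $3$.

\smallskip

The class $\mathcal P^1c_2$ has no component of bidegree $(4,4)$, so it contributes zero. Each term of $c_1^2c_2$ of that bidegree has a factor $h^2$, so it contributes zero, too. Next, $h\cap z$ equals $\ev{h^2}z$ times a generator of $H_2(X)$ modulo torsion. Therefore $3$ divides
\[
\ev{(h\times1)\,c_3}{z\times z'}=\ev{c_3}{(h\cap z)\times z'},
\]
and likewise for $1\times h$. Thus $c_1c_3$ contributes zero as well. Finally, $c_2^2$ evaluates to $2\ev{\alpha_1}z\ev{\alpha_2}{z'}$. As $c_4=[\Delta]$, we arrive at
\[
z\cdot z'\equiv\ev{\alpha_1}z\,\ev{\alpha_2}{z'}\mod3.
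\]

\smallskip

Let $W=(H_4(X)/\text{torsion})\otimes\F_3$, and let $W_0\subseteq W$ be the kernel of $h^2$. The intersection form is nondegenerate on $W$, and we have just seen that it has rank at most one on $W_0$. Since $W_0$ has codimension at most one, this rank is at least $b_4-2$. If $3$ divides $h^2$, then $W_0=W$ and the rank is $b_4$.
\end{proof}

\subsection{Fourfolds}
Now let $n=4$ and $\iota\in\{2,3\}$, and put $d=h^4$. A general member $Y\in|h|$ is smooth; see~\cite{IP} for $\iota=3$ and~\cite{Mel} for $\iota=2$. By adjunction and the Lefschetz theorem, $Y$ is a Fano threefold of Picard number one, index $\iota-1$ and degree $d$.

\begin{lemma}\label{lem:B4}
We have
\[
b_4(X)\geq
\begin{cases}
432/d+3d-100-3\,b_3(Y),&\iota=3,\\
1728/d+3d-140-2\,b_3(Y),&\iota=2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Here, $c_i$ stands for $c_i(X)$. From $c_1(Y)c_2(Y)=24$ and $c(X)|_Y=c(Y)(1+h)$ we get
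\[
c_2h^2=\tfrac{24}{\iota-1}+(\iota-1)d,\qquad c_3h=e(Y)+\tfrac{24}{\iota-1},
\]
where $e(Y)=4-b_3(Y)$. Riemann--Roch for $\chi(\CO_X)=1$ says
\[
e(X)=-720-\iota^4d+4\iota^2\,c_2h^2+3c_2^2+\iota\,c_3h.
\]
Since $b_2=1$, the class $c_2$ is a rational multiple of $h^2$ plus a primitive class of type $(2,2)$. So the Hodge--Riemann relations imply $c_2^2\geq(c_2h^2)^2/d$. It remains to insert all this into $b_4(X)=e(X)-4+2b_3(X)\geq e(X)-4$.
\end{proof}

The possible values of $d$ and $b_3(Y)$ are listed in~\cite[Section~12.2]{IP}. Lemma~\ref{lem:B4} turns them into the following bounds.
\[
\begin{array}{c|ccccc|cccccccccc}
&\multicolumn{5}{c|}{\iota=3}&\multicolumn{10}{c}{\iota=2}\\
\hline
d&1&2&3&4&5&2&4&6&8&10&12&14&16&18&22\\
b_3(Y)&42&20&10&4&0&104&60&40&28&20&14&10&6&4&0\\
b_4(X)\geq&209&62&23&8&2&522&184&86&44&23&12&6&4&2&5
\end{array}
\]
Proposition~\ref{prop:ModThree} leaves only two cases.

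\medskip

{\em Case 1:} $(\iota,d)=(2,18)$. By Mukai's classification~\cite{Muk,Mel}, $X$ is a hyperplane section of the five-dimensional adjoint variety of $G_2$. On the latter, Chevalley's formula shows that $h^2$ is three times a Schubert class. Hence $3$ divides $h^2$ on $X$. As $b_4(X)\geq2$, this contradicts Proposition~\ref{prop:ModThree}.

\medskip

{\em Case 2:} $(\iota,d)=(3,5)$. By Fujita's classification~\cite{IP}, $X$ is a section of $\Gr(2,5)$ by two hyperplanes. In particular, $\pi_2(X)=H_2(X)=\Z$. The restricted Schubert classes satisfy
\[
h^2=\sigma_2+\sigma_{11},\qquad\sigma_2^2=2,\qquad\sigma_2\sigma_{11}=\sigma_{11}^2=1.
\]
Let $z\in H_4(X)$ be Poincar\'e dual to $2\sigma_2-3\sigma_{11}$. Then $\ev{h^2}z=0$ and $z\cdot z=5$. By Whitehead's exact sequence~\cite{Whi}
\[
\pi_4(X)\longrightarrow H_4(X)\longrightarrow H_4\big(K(\pi_2(X),2)\big)=\Z,
\]
whose second map is evaluation of $h^2$, the class $z$ is spherical. If $\CE$ realises (D), Proposition~\ref{prop:Cong} gives $u(z)v(z)\equiv5$ modulo $6$. So $u(z)$ and $v(z)$ are both odd. Restricting $c_2(\CE)$ to the diagonal and using $\ev{h^2}z=0$, we see that
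\[
\ev{c_2(X)}z=u(z)+v(z)
\]
is even. However, the fourth Wu class of $X$ is $c_2(X)+c_1(X)^2$ modulo $2$, so $\ev{c_2(X)}z\equiv z\cdot z$ is odd. This contradiction finishes the proof of Theorem~\ref{thm:PicOne}.

\section{Toric varieties}
\label{sec:Toric}
In this section the ground field is algebraically closed of arbitrary characteristic, and Chern classes live in the Chow ring. For toric geometry we refer to~\cite{CLS}.

\subsection{Restriction to rational curves}
Let $X$ be a smooth projective toric variety of dimension $n$, and let $\CE$ be a vector bundle on $X\times X$. All points of $X$ are rationally equivalent, so the Chern classes of $\CE_0:=\CE|_{\{x\}\times X}$ do not depend on $x$. We define the polynomial map
\[
\varphi\colon\Pic X\to\CH_1(X),\qquad\varphi(A):=\sum_{j=0}^{n-1}(-A)^j\,c_{n-1-j}(\CE_0).
\]

\begin{proposition}\label{prop:Phi}
Assume $c_n(\CE)=m[\Delta]$. Then for every smooth rational curve $C\subseteq X$, the class $m[C]$ lies in the subgroup generated by the values of $\varphi$.
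\end{proposition}

\begin{proof}
Hilbert's syzygy theorem for the Cox ring shows that $K_0(X)$ is generated by line bundles. By the projective bundle formula for $C\times X\cong\PP^1\times X$, we can therefore write
\[
[\CE|_{C\times X}]=1\boxtimes[\CE_0]+\sum_Ak_A\,\big([\CO_{\PP^1}(1)]-1\big)\boxtimes[\CO_X(A)]
\]
with finitely many integers $k_A$ and a base point $x\in C$. Let $t$ be the class of a point of $C$. Since $t^2=0$,
\[
c(\CE|_{C\times X})=c(\CE_0)\prod_A\Big(\frac{1+A+t}{1+A}\Big)^{k_A}=c(\CE_0)\Big(1+t\sum_A\frac{k_A}{1+A}\Big).
\]
Thus the coefficient of $t$ in $c_n(\CE|_{C\times X})$ is $\sum_Ak_A\,\varphi(A)$. On the other hand, $[\Delta]$ restricts to the class of the graph of $C\hookrightarrow X$. Pushing forward to $X$ shows that its coefficient of $t$ is $[C]$.
\end{proof}

\subsection{A toric Kummer variety}
Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. For $\varepsilon\in\{\pm1\}^n$ put $v_\varepsilon=\frac12\sum_j\varepsilon_je_j$. We consider the lattice $N=\Z^n+\Z v_{(1,\ldots,1)}$ and the fan with the maximal cones
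\[
\sigma_{\varepsilon,i}=\operatorname{cone}\big(v_\varepsilon,\ \varepsilon_je_j\mid j\neq i\big),\qquad\varepsilon\in\{\pm1\}^n,\quad i=1,\ldots,n.
\]
Each of them is spanned by a basis of $N$, and the fan arises from that of the orthants by star subdivisions. It thus defines a smooth projective toric variety $X_n$. In characteristic different from two, $X_n$ is the blow-up of $(\PP^1)^n/\pm1$ in its $2^n$ singular points.

\medskip

Let $D_\varepsilon$ and $F_{j,\pm}$ be the invariant divisors of the rays $v_\varepsilon$ and $\pm e_j$. The $D_\varepsilon$ are pairwise disjoint and isomorphic to $\PP^{n-1}$. We choose a line $l_\varepsilon\subseteq D_\varepsilon$, and we let $V$ be the $\F_2$-vector space of all maps $\{\pm1\}^n\to\F_2$.

\begin{lemma}\label{lem:Codes}
{\rm(i)} For $A\in\Pic X_n$, the vectors $(A\cdot l_\varepsilon)_\varepsilon$ lie in a subspace $R\subseteq V$ of dimension $n+1$.

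\smallskip

{\rm(ii)} For the invariant curves $C\subseteq X_n$, the vectors $(C\cdot D_\varepsilon)_\varepsilon$ span a subspace of $V$ of dimension at least $2^n-1$.
\end{lemma}

\begin{proof}
(i) The relation $\sum_j\varepsilon_je_j-2v_\varepsilon=0$ gives $F_{j,\varepsilon_j}\cdot l_\varepsilon=1$ and $D_\varepsilon\cdot l_\varepsilon=-2$. The other invariant divisors do not meet $D_\varepsilon$. So modulo $2$, the divisors $D_\varepsilon$ yield zero, and $F_{j,\pm}$ yields the indicator function of $\{\varepsilon_j=\pm1\}$. These functions span the space $R$ of affine linear functions on $\{\pm1\}^n\cong\F_2^n$.

\smallskip

(ii) Let $\varepsilon$ and $\varepsilon'$ differ exactly in the $i$-th entry. The wall $\sigma_{\varepsilon,i}\cap\sigma_{\varepsilon',i}$ defines an invariant curve which meets $D_\varepsilon$ and $D_{\varepsilon'}$ transversally in one point each, and misses the other divisors of this kind. As the edge graph of the cube is connected, the resulting vectors span all maps with an even number of nonzero values.
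\end{proof}

\begin{theorem}\label{thm:Toric}
Let $n\geq3$. If $c_n(\CE)=m[\Delta]$ for a vector bundle $\CE$ of any rank on $X_n\times X_n$, then $m$ is even. In particular, $X_n$ does not have {\rm(D)}.
\end{theorem}

\begin{proof}
On $D_\varepsilon\cong\PP^{n-1}$, a class $A\in\Pic X_n$ restricts to $A\cdot l_\varepsilon$ times the hyperplane class. Hence there is a polynomial $f_\varepsilon\in\Z[T]$, depending only on $\CE$ and $\varepsilon$, with
\[
\varphi(A)\cdot D_\varepsilon=f_\varepsilon(A\cdot l_\varepsilon)\quad\text{for all }A.
\]
Every function on $\F_2$ is affine linear. So there are $a$, $b\in V$ with
\[
\varphi(A)\cdot D_\varepsilon\equiv a_\varepsilon+b_\varepsilon\,(A\cdot l_\varepsilon)\mod2.
\]
By Lemma~\ref{lem:Codes}\,(i), all vectors $(\varphi(A)\cdot D_\varepsilon)_\varepsilon$ lie in $\F_2\,a+b\cdot R$, where the product is taken pointwise. This space has dimension at most $n+2$.

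\smallskip

Suppose that $m$ is odd. By Proposition~\ref{prop:Phi}, the same space then contains $(C\cdot D_\varepsilon)_\varepsilon$ for all invariant curves $C$. Lemma~\ref{lem:Codes}\,(ii) implies $2^n-1\leq n+2$, which is false for $n\geq3$.
\end{proof}

\end{document}
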